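# On the Homotopic Fréchet Distance between Arbitrary Walks on a Surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fréchet distance between two walks in a graph lets the leash jump from one shortest path to the next. The homotopic Fréchet distance forbids this: the graph is drawn on a surface, and the leash crosses one face at a time. It can be computed exactly in the Euclidean plane with polygonal obstacles, and approximated within a logarithmic factor when both curves lie on the boundary of a disk. For general curves, to our knowledge, no polynomial-time approximation algorithm was known, even for two paths in a planar graph.

We give a deterministic polynomial-time logarithmic approximation for *any* two walks in a graph with polynomially bounded integer weights, embedded on *any* surface, with any number of holes. The walks may cross each other and themselves, and the ratio does not depend on the genus. Short leashes can lie in exponentially many homotopy classes, and the obstacles that define these classes change as the walkers move. We show that polynomially many classes suffice, and that they can be found by growing small balls in universal covers.

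## 1 Introduction

A person and a dog each traverse a curve without going back. The Fréchet distance is the length of the shortest leash that allows this. Alt and Godau [1] gave the first efficient algorithm for polygonal curves, and Eiter and Mannila [10] treated the discrete version.

**The Fréchet distance in graphs.** Driemel, van der Hoog and Rotenberg [9] introduced the discrete Fréchet distance between walks in a weighted planar graph. They approximate it in near-linear time when one walk is nearly a shortest path, and they prove a conditional quadratic lower bound for arbitrary paths. The lower bound was later extended to unweighted planar graphs [13]. For general curves there are now strongly subquadratic approximations [7, 14] and near-linear constant-factor approximations [15].

All these results measure only the distance between the two walkers. Two routes on opposite sides of a lake or a mountain count as close whenever some short path joins them at each moment, even if that path must jump across the obstacle.

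**Leashes that cannot jump.** Chambers, Colin de Verdière, Erickson, Lazard, Lazarus and Thite [4] defined the *homotopic* Fréchet distance, in which the leash moves continuously. They compute it in polynomial time in the Euclidean plane with polygonal obstacles, where the leash can always be kept taut. They left curved surfaces open. There the leash must sometimes lengthen in order to pass over a mountain.

Har-Peled, Nayyeri, Salavatipour and Sidiropoulos [12] gave a logarithmic approximation on triangulated disks, in both a discrete and a continuous model. They require the two curves to lie on the boundary of the disk. Chambers, de Mesmay and Ophelders [5] placed this boundary problem in NP. They also extended the approximation to the related *homotopy height* [2, 6] between the two boundaries of an annulus. Their NP-membership proof uses that an optimal homotopy sweeps the surface monotonically, which is false for curves that do not bound it.

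**What changes for arbitrary walks.** Suppose that the person runs several laps around the foot of a tall mountain, and that the dog is forced to run its own laps later. In between, every short leash winds around the mountain, so shortest paths are useless as leashes. With several mountains, the leash can spell any of exponentially many words.

The obstacles are not fixed either. A mountain that is impassable now becomes passable when the walkers climb it. The side on which they then leave the leash can matter much later.

**Contribution and organisation.** We remove every restriction on the walks and on the surface. As in [9], edge weights are integers of polynomial size.

**Theorem 1.** *Let $G$ be a connected graph of complexity $N$ with integer weights in $[1,W]$. Let $G$ be cellularly embedded on a closed surface, with any set of faces declared to be holes. Let $P$ and $Q$ be arbitrary walks with $n$ and $m$ vertices, and let $s=N+n+m+W$. A deterministic algorithm computes, in time polynomial in $s$, a leash motion whose height is at most $O(\log s)$ times the homotopic Fréchet distance of $P$ and $Q$.*

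*The same holds when the first and last leash are prescribed, with their sizes added to $s$. In that case the algorithm also reports if no motion exists.*

In particular, some motion with polynomially many moves is always within a logarithmic factor of optimal.

Section 2 defines the model and *zones*, which are the parts of the surface that the leash can cross while the person stays near one vertex. Section 3 shows how to move between two homotopic leashes inside a zone. Section 4 contains the main new step: whenever the person travels far, the class of the leash belongs to an explicit family of polynomial size. Section 5 chains these families together by dynamic programming.

Three ideas come from earlier work. Reducing to polynomially many homotopy classes is the strategy of [4]. Puncturing the surface where a short leash cannot pass is from [12]. The recursion in Lemma 6 is a version of the divide-and-conquer of [12].

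## 2 Preliminaries

**Graphs on surfaces.** The graph $G$ may have loops and parallel edges. Each face is an open disk, and some faces are marked as *holes*. For a planar graph the surface is the sphere. The complexity $N$ counts vertices, edges and faces. Until the end of Section 5 we assume that the surface is orientable.

A walk records its edges as well as its vertices. We write $\|\lambda\|$ for the weight of a walk $\lambda$, $\lambda^{-1}$ for its reverse, and $\lambda\cdot\mu$ for concatenation. The shortest-path distance is $d$. For $P=(p_1,\dots,p_n)$, the subwalk from $p_i$ to $p_{i'}$ is $P[i,i']$. We use the same notation for $Q=(q_1,\dots,q_m)$.

**Discrete Fréchet distance.** A *coupling* is a sequence of index pairs from $(1,1)$ to $(n,m)$ in which each step increases one or both indices by one. Its cost is the largest distance between coupled vertices. The discrete Fréchet distance is the minimum cost of a coupling. Given all pairwise distances, it can be computed in $O(nm)$ time [10].

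**Homotopic Fréchet distance.** We use the standard discrete model of homotopies [5, 6, 12]. A *leash at $(i,j)$* is a walk from $p_i$ to $q_j$. There are three kinds of moves.

- A *spike* inserts or deletes a subwalk $e\cdot e^{-1}$, where $e$ is a directed edge.
- A *flip* replaces a subwalk $\alpha$ by $\beta$, where $\alpha\cdot\beta^{-1}$ runs once around a face that is not a hole. Either walk may be trivial.
- A *step* advances the person along the edge $e$ from $p_i$ to $p_{i+1}$. It replaces a leash $\lambda$ by $e^{-1}\cdot\lambda$, or a leash $e\cdot\lambda$ by $\lambda$. Steps of the dog act symmetrically at the other end.

A *motion* is a sequence of moves from a leash at $(1,1)$ to a leash at $(n,m)$. Its *height* is the largest weight of any of its leashes. The homotopic Fréchet distance $D_H(P,Q)$ is the minimum height of a motion. The first and last leash are free unless we say that they are prescribed.

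**Observation 2.** *In a motion of height at most $h$, every edge of $P$ and $Q$ has weight at most $h$. Every flipped face has perimeter at most $2h$, and all its vertices are within distance $h$ of the person's position at the time of the flip.*

Indeed, the edge of a step lies on one of two consecutive leashes. The boundary of a flipped face is covered by two consecutive leashes.

**Zones.** From now on, fix an integer $h\ge1$.

**Definition 3.** For a vertex $r$ and an integer $\rho\ge h$, the *zone* $Z(r,\rho)$ consists of the whole graph $G$ together with every face that is not a hole, has perimeter at most $2h$, and has all its vertices within distance $\rho$ of $r$.

Two walks are *homotopic in $Z$* if they are related by spikes and by flips of faces of $Z$. We write $\lambda\simeq_Z\lambda'$. If $Z\subseteq Z'$, then $\lambda\simeq_Z\lambda'$ implies $\lambda\simeq_{Z'}\lambda'$.

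**Universal covers.** Remove one point from each face outside $Z$, and call these faces *punctured*. Homotopy in $Z$ is ordinary homotopy, with fixed endpoints, in the punctured surface.

The universal cover of this surface is a plane, unless the surface is a sphere with no punctured face. In that exceptional case we call $Z$ *spherical* and puncture one arbitrary face. This does not change the homotopy relation, since any two walks with the same endpoints are homotopic both before and after.

Let $\tilde G$ be the lift of $G$ to the universal cover, with the lifted weights. It is a locally finite plane graph. We use the following standard facts.

- Two walks with the same endpoints are homotopic in $Z$ exactly when their lifts from a common start have a common end.
- The deck transformations are isometries of $\tilde G$, and they act transitively on the lifts of each vertex.
- Every lift of a punctured face is unbounded.

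**Shortest homotopic walks.** We use one result from the literature.

**Theorem 4 (Colin de Verdière and Erickson [8]).** *Given a walk in a weighted graph embedded on an orientable surface, possibly with boundary, a shortest homotopic walk can be computed in polynomial time.*

Treating the punctured faces as boundary components, we can therefore compute distances and shortest paths in $\tilde G$. We can also test homotopy in $Z$, and so explore $\tilde G$ in polynomial time per vertex.

## 3 Moving a leash inside a zone

Fix a zone $Z=Z(r,\rho)$, and let $\gamma$ be a closed walk in its cover $\tilde G$. A vertex or face is *enclosed* by $\gamma$ if it lies in a bounded component of the complement of $\gamma$. Lifts of punctured faces are never enclosed. We first show that $\gamma$ encloses only a small and shallow part of the cover.

**Lemma 5.** *Let $\|\gamma\|\le\ell$, where $\ell\ge1$ is an integer. Every enclosed vertex is joined to $\gamma$ by a walk of weight at most $2\rho+\ell$. At most $N\ell(2\rho+\ell)$ vertices are enclosed.*

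*Proof.* An enclosed vertex is incident only with lifts of faces of $Z$. Its projection is therefore within distance $\rho$ of $r$. For each vertex $v$ of $G$ within distance $\rho$ of $r$, we fix an *escape walk* that does not depend on $\gamma$. We show that its lift from any enclosed lift of $v$ meets $\gamma$ within weight $2\rho+\ell$.

*Some face is punctured.* Among the vertices incident with a punctured face, let $z$ be closest to $r$. If $z\ne r$, then the predecessor of $z$ on a shortest path from $r$ is incident only with faces of $Z$. So $z$ lies on a face of $Z$. In either case $d(r,z)\le\rho$.

The escape walk follows shortest paths from $v$ to $r$ and from $r$ to $z$. No lift of $z$ is enclosed, so the lifted walk meets $\gamma$ within weight $2\rho$.

*No face is punctured.* Then the surface has positive genus, and every vertex is within distance $\rho$ of $r$. Let $c$ be a shortest non-contractible closed walk. Repeating $c$ forever in both directions and lifting gives a walk $L$ that is invariant under a deck transformation $g$.

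We recall why every finite part of $L$ is a shortest path. The quotient of the plane by $g$ is an annulus. A closed walk that winds $k$ times around this annulus decomposes into simple cycles, and at least $k$ of them have winding number $\pm1$. Each of these projects to a non-contractible closed walk on the surface. Hence every walk from a vertex $x$ to $g^kx$ has weight at least $k\|c\|$. A shortcut on $L$ would contradict this.

The escape walk follows shortest paths from $v$ to $r$ and from $r$ to $c$, and then runs around $c$ forever. Suppose that its lift reaches a copy of $L$ without meeting $\gamma$. It then does so at an enclosed vertex. From there, that copy of $L$ meets $\gamma$ in both directions. The two meeting points are at distance at most $\ell/2$, so the part of $L$ between them has weight at most $\ell/2$. This proves the first claim.

For the second claim, follow the escape walk until it first meets $\gamma$. An enclosed vertex is determined by its projection, the number of edges followed, and the vertex of $\gamma$ that is reached. All weights are at least one, so there are at most $N$, $2\rho+\ell$ and $\ell$ possibilities respectively. ∎

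**Lemma 6.** *Let $\lambda\simeq_Z\lambda'$ be walks of weight at most $\rho$. In time polynomial in $N$ and $\rho$, we can compute spikes and flips that turn $\lambda$ into $\lambda'$ through walks of weight $O(\rho\log(N\rho))$.*

*Proof.* Lift both walks from a common vertex $o$. Together they form a closed walk $\gamma$ of weight at most $2\rho$. Let $U$ be the plane graph formed by $\gamma$ and all vertices and edges in the bounded components of its complement.

Every bounded face of $U$ is a lift of a face of $Z$, and so has perimeter at most $2\rho$. By Lemma 5, $U$ has size polynomial in $N$ and $\rho$. Following an escape walk and then $\gamma$ shows that every vertex is within distance $O(\rho)$ of $o$ inside $U$.

To construct $U$, explore the cover from each face next to $\gamma$, without crossing $\gamma$. Abandon a component if it contains a punctured face or exceeds the size bound.

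Take a shortest-path tree of $U$ rooted at $o$, and let $\tau_x$ be its path from $o$ to $x$. The non-tree edges form a spanning tree of the dual of $U$, which we root at the outer face. For a non-tree edge $e$ from $x$ to $y$, let $\sigma(e)$ be the number of faces below $e$ in this dual tree, and let
$$\operatorname{loop}(e)=\tau_x\cdot e\cdot\tau_y^{-1}.$$

To *absorb* an edge $e$ from $x$ to $y$ means to turn $\tau_x\cdot e$ into $\tau_y$. For a tree edge this takes at most one spike. For any other edge, we append $\tau_y^{-1}\cdot\tau_y$ by spikes and then contract $\operatorname{loop}(e)$ to the trivial walk.

We claim that $\operatorname{loop}(e)$ can be contracted through walks of weight $O(\rho(1+\log\sigma(e)))$. First flip $e$ over the face directly below it. This gives
$$\tau_x\cdot e_1\cdots e_k\cdot\tau_y^{-1},$$
where each $e_i$ is a tree edge or a child of $e$ in the dual tree. If $e$ has no children, spikes finish the contraction.

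Otherwise, let $e_*$ be a child with the largest value of $\sigma$. Absorb the edges before $e_*$ from left to right. Symmetrically, absorb the edges after $e_*$ from right to left. During each recursive contraction, the rest of the walk has weight $O(\rho)$, and the child being absorbed has $\sigma$ at most $\sigma(e)/2$. What remains is $\operatorname{loop}(e_*)$, which we contract with no additional weight. The claim follows by induction.

Each contraction flips every face at most once, so it takes polynomially many moves. Absorbing the edges of the lift of $\lambda$ one by one turns it into the tree path to its endpoint. The same holds for $\lambda'$. Perform the first sequence, then the reverse of the second, and project to $G$. ∎

## 4 Polynomially many leashes suffice

A zone can contain exponentially many homotopy classes of short leashes. We show that only polynomially many of them survive a long journey of the person.

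Fix a zone $Z=Z(r,\rho)$, and set
$$\ell=\|P\|+\|Q\|+2h,\qquad B=N\ell(2\rho+\ell).$$

**Arms and anchors.** For a vertex $u$ of $G$, run Dijkstra's algorithm in $\tilde G$ from a lift of $u$. Stop once $B$ vertices, or all vertices, are settled. Take the tree path to any settled vertex, extend it by any one edge, and project it to $G$. The resulting walks, together with the trivial walk, are the *arms* at $u$. They have the following property:

> $(\ast)$ Let $\tilde u$ be any lift of $u$, and suppose that at most $B$ vertices are at distance less than $\delta$ from $\tilde u$. Then every vertex at distance exactly $\delta$ from $\tilde u$ is the endpoint of an arm lifted from $\tilde u$.

For $\delta=0$ the trivial arm does this. For $\delta>0$, the last-but-one vertex of a shortest path is among the settled vertices. The choice of $\tilde u$ does not matter, by symmetry under deck transformations.

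**Definition 7.** The *anchors* of $Z$ are all walks $a^{-1}\cdot e\cdot b$, where $e$ is a directed edge from $u$ to $v$, $a$ is an arm at $u$, and $b$ is an arm at $v$. For each ordered pair of vertices, equal or not, we also include one shortest path in $G$ as an anchor.

The anchors can be listed in time polynomial in $N$, $\rho$ and $\ell$.

The idea of the next lemma is that the leash sweeps a long strip in the cover. Somewhere in the middle of this strip there is a point about equally far from the two walks. A ball around that point stays inside the strip until it touches a walk. It is therefore small enough for Dijkstra's algorithm to exhaust.

**Lemma 8.** *Consider a part of a motion of height at most $h$ that flips only faces of $Z$. Suppose that it leads from a leash $\lambda$ at $(i,j)$ to a leash $\lambda'$ at $(i',j')$, and that the endpoints of a lift of $P[i,i']$ are at distance more than $6h$ in $\tilde G$. Then there are $x\in[i,i']$, $y\in[j,j']$ and an anchor $a$ from $p_x$ to $q_y$ such that*
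$$\lambda\simeq_Z P[i,x]\cdot a\cdot Q[j,y]^{-1}.$$

*Proof.* If $Z$ is spherical, any shortest path from $p_i$ to $q_j$ will do. Otherwise, lift the given part of the motion to $\tilde G$. This gives lifts $\tilde P$ of $P[i,i']$ and $\tilde Q$ of $Q[j,j']$, and lifts $\tilde\lambda,\tilde\lambda'$ of the two leashes. In this proof, all distances are measured in $\tilde G$.

It suffices to find a lifted anchor from a vertex of $\tilde P$ to a vertex of $\tilde Q$. The right-hand side of the lemma then lifts to a walk with the same endpoints as $\tilde\lambda$. If $\tilde P$ and $\tilde Q$ share a vertex, a trivial anchor works. So assume that they are disjoint.

**The swept faces.** Consider the closed walk
$$\gamma=\tilde P\cdot\tilde\lambda'\cdot\tilde Q^{-1}\cdot\tilde\lambda^{-1},$$
which has weight at most $\ell$. Regard walks as integer sums of directed edges, with $e^{-1}=-e$. Form the analogous closed walk at each moment of the motion. It is initially zero, spikes and steps leave it unchanged, and a flip adds the boundary of one face with some sign. Therefore
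$$\gamma=\sum_F c_F\,\partial F,\tag{1}$$
where $c_F$ is the net signed number of flips of the lifted face $F$.

The coefficients agree on the two sides of every edge not in $\gamma$. So they are constant on each component of the complement of $\gamma$. They vanish on the unbounded component, because it contains a punctured face or infinitely many faces.

Hence every face with $c_F\ne0$ is enclosed by $\gamma$. Such a face was also flipped. By the argument of Observation 2, its perimeter is at most $2h$, and all its vertices are within distance $h$ of $\tilde P$.

**A face in the middle.** Let $o$ be the first vertex of $\tilde P$. Define two labels on the vertices of $\tilde G$:

- $\varphi(v)=1$ if $d(v,\tilde P)\le d(v,\tilde Q)$, and $\varphi(v)=0$ otherwise.
- $\psi(v)=1$ if $d(v,o)\le3h$, and $\psi(v)=0$ otherwise.

Then $\varphi=1$ on $\tilde P$ and $\varphi=0$ on $\tilde Q$. The leash $\tilde\lambda$ lies within distance $h$ of $o$, and every vertex of $\tilde\lambda'$ is at distance more than $5h$ from $o$. So $\psi=1$ on $\tilde\lambda$ and $\psi=0$ on $\tilde\lambda'$.

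For a directed edge $e$ from $u$ to $v$, put
$$\omega(e)=\bigl(\varphi(u)+\varphi(v)\bigr)\bigl(\psi(v)-\psi(u)\bigr).$$
Since $\omega(e^{-1})=-\omega(e)$, this extends linearly to sums of edges. It vanishes on every closed walk on which $\varphi$ or $\psi$ is constant.

On $\gamma$, the two leashes contribute nothing because $\psi$ is constant on each. The walk $\tilde Q$ contributes nothing because $\varphi=0$ on it. The walk $\tilde P$ contributes $-2$, by telescoping. So $\omega(\gamma)\neq0$. By (1), there is a face $F$ with $c_F\ne0$ on whose boundary neither label is constant.

Any two vertices of $F$ are within distance $h$ of each other. Since $\psi$ takes both values on $F$, every vertex of $F$ has distance in $(2h,4h]$ from $o$. Consequently, every vertex of $F$ is at distance more than $h$ from both $\tilde\lambda$ and $\tilde\lambda'$.

**Two small balls.** Since $\varphi$ takes both values on $F$, some edge $e$ of $F$ leads from a vertex $u$ with $\varphi(u)=1$ to a vertex $v$ with $\varphi(v)=0$. Put
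$$\delta_u=d(u,\tilde P)\le d(u,\tilde Q),\qquad \delta_v=d(v,\tilde Q)<d(v,\tilde P).$$
Both numbers are at most $h$, because $u$ and $v$ are within distance $h$ of $\tilde P$.

The vertices at distance less than $\delta_u$ from $u$ therefore avoid all four parts of $\gamma$. If there are any, they form a connected set that contains $u$. They then lie in the same component of the complement of $\gamma$ as $F$, so they are all enclosed. By Lemma 5 there are at most $B$ of them.

By $(\ast)$, a lifted arm $a$ leads from $u$ to $\tilde P$. The same argument with $\delta_v$ gives a lifted arm $b$ from $v$ to $\tilde Q$. Then $a^{-1}\cdot e\cdot b$ is the required lifted anchor. ∎

## 5 A logarithmic approximation of the homotopic Fréchet distance

We now describe a decision procedure for the fixed value $h$. It rejects at once if an edge of $P$ or $Q$, or a prescribed leash, has weight more than $h$.

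**Segments.** Put $i_1=1$. Given $i_k$, let $i_{k+1}$ be the first later index with $d(p_{i_k},p_{i_{k+1}})>6h$, if there is one. Suppose that this produces $K$ indices. Set $t=\max(1,K-1)$, and redefine $i_{t+1}=n$.

For $1\le k\le t$, define the *segment* $P_k=P[i_k,i_{k+1}]$ and its first vertex $r_k=p_{i_k}$. The segments have three properties:

- Every vertex of $P_k$ is within distance $13h$ of $r_k$.
- For $k<t$, we have $d(r_k,r_{k+1})\le7h$.
- If $K\ge2$, every segment $P_k$ contains a vertex at distance more than $6h$ from $r_k$.

We use two zones for each segment:
$$Z_k=Z(r_k,14h),\qquad Z_k^+=Z(r_k,21h).$$
Then $Z_k\subseteq Z_k^+$, and $Z_{k+1}\subseteq Z_k^+$ for $k<t$.

**Choices.** A *choice* for segment $k$ is a triple $(j,j',\lambda)$ with $1\le j\le j'\le m$ and
$$\lambda=P[i_k,x]\cdot a\cdot Q[j,y]^{-1},$$
where $x\in[i_k,i_{k+1}]$, $y\in[j,j']$, and $a$ is an anchor of $Z_k$ from $p_x$ to $q_y$. For $k=j=1$, we also allow $\lambda$ to be the prescribed first leash, if there is one. The *end* of the choice is the walk
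$$\lambda^{\to}=P_k^{-1}\cdot\lambda\cdot Q[j,j'].$$

Lift $\lambda$ to the cover of $Z_k$. Lift $P_k$ from its first vertex and $Q[j,j']$ from its last vertex. The choice is *valid* if these two lifted walks have discrete Fréchet distance at most $15h$ in the cover. By Theorem 4, validity can be tested in polynomial time.

**Chains.** A *chain* consists of one valid choice $(j_k,j'_k,\lambda_k)$ for each segment, subject to the following conditions.

1. We have $j_1=1$ and $j'_t=m$, and $j'_k=j_{k+1}$ for $k<t$.
2. For $k<t$, the walks $\lambda_k^{\to}$ and $\lambda_{k+1}$ are homotopic in $Z_k^+$.
3. If the end leashes are prescribed, the first is homotopic to $\lambda_1$ in $Z_1^+$, and the last is homotopic to $\lambda_t^{\to}$ in $Z_t^+$.

There are polynomially many choices, and each condition involves at most two consecutive ones. Finding a chain is therefore a reachability problem in a layered graph of size polynomial in $s$ and $h$. The procedure accepts if a chain exists.

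**Lemma 9.** *From a chain we can compute, in time polynomial in $s$ and $h$, a motion of height $O(h\log(Nh))$.*

*Proof.* For each segment, take a coupling that certifies validity. Join each coupled pair by a shortest path in the cover, and project it to $G$. This gives a sequence of leashes of weight at most $15h$.

Consider two consecutive leashes within segment $k$. Advance the person, the dog, or both, by extending the earlier leash along the corresponding edges. The result has weight at most $17h$. Its lift has the same endpoints as the lift of the later leash. The two are thus homotopic in $Z_k$, and hence in $Z_k^+$. Lemma 6 with $\rho=21h$ turns one into the other.

The last leash of segment $k$ is homotopic to $\lambda_k^{\to}$ in $Z_k$. The first leash of segment $k+1$ is homotopic to $\lambda_{k+1}$ in $Z_{k+1}$. By condition 2, these two leashes are homotopic in $Z_k^+$, so Lemma 6 applies again. Condition 3 handles prescribed end leashes in the same way. ∎

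**Lemma 10.** *If there is a motion of height at most $h$, then there is a chain.*

*Proof.* For $2\le k\le t$, split the motion at the first moment when the person is at index $i_k$. Let the $k$-th part lead from a leash $\mu_k$ at $(i_k,j_k)$ to a leash $\mu_{k+1}$ at $(i_{k+1},j_{k+1})$.

By Observation 2, the $k$-th part flips only faces of $Z_k$. It therefore lifts to the cover of $Z_k$. (If $Z_k$ is spherical, the lifted graph is $G$ itself.) This has two consequences:

(a) The lifts of $P_k$ and $Q[j_k,j_{k+1}]$ determined by $\mu_k$ have discrete Fréchet distance at most $h$.

(b) We have $P_k^{-1}\cdot\mu_k\cdot Q[j_k,j_{k+1}]\simeq_{Z_k}\mu_{k+1}$.

Call segment $k$ *long* if its lift to the cover of $Z_k$ has a vertex at distance more than $6h$ from its first vertex. Projection does not increase distances. So if $K\ge2$, every segment is long.

*All segments are long.* Apply Lemma 8 to the $k$-th part, up to the moment when the person first reaches such a far vertex. This gives a choice $(j_k,j_{k+1},\lambda_k)$ with $\lambda_k\simeq_{Z_k}\mu_k$. Homotopic leashes determine the same lifts, so this choice is valid by (a). By (b), for $k<t$,
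$$\lambda_k^{\to}\simeq_{Z_k}\mu_{k+1}\simeq_{Z_{k+1}}\lambda_{k+1}.$$
Both zones lie in $Z_k^+$, which proves condition 2. Condition 3 follows from $\lambda_1\simeq_{Z_1}\mu_1$ and $\lambda_t^{\to}\simeq_{Z_t}\mu_{t+1}$.

*Some segment is not long.* Then $K=1$, and there is only one segment. If the end leashes are prescribed, then $(1,m,\mu_1)$ is a choice, and it forms a chain by (a) and (b).

Suppose instead that the end leashes are free. The lift of $P$ stays within distance $6h$ of its first vertex. By (a), the corresponding lift of $Q$ stays within distance $7h$ of that vertex, and hence within $8h$ of its own first vertex. The latter then holds for every lift of $Q$, since deck transformations are isometries.

Let $\lambda$ be the shortest path from $p_1$ to $q_1$ that is an anchor. Its weight is at most $h$. In the lifts determined by $\lambda$, every vertex of $P$ is within distance $6h+h+8h=15h$ of every vertex of $Q$. So $(1,m,\lambda)$ is a valid choice, and it forms a chain. ∎

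The two lemmas give the decision version of our result.

**Theorem 11.** *Given an integer $h\ge1$, in time polynomial in $s$ and $h$ we can either certify that no motion has height at most $h$, or compute a motion of height $O(h\log(Nh))$.*

*Proof of Theorem 1.* A motion of height zero exists only in a trivial instance, which we recognise directly. Otherwise, run the decision procedure for $h=1,2,4,\dots$ until it accepts. By Lemma 10, the accepted value is at most twice the optimal height.

It remains to bound the search. Let $h_0$ be the sum of the total edge weight of $G$, the weights of $P$ and $Q$, and the weights of any prescribed leashes. This is polynomial in $s$. For $h\ge h_0$ there is one segment, and its zones contain every face that is not a hole.

With free end leashes, a shortest path from $p_1$ to $q_1$ then gives a chain. With prescribed end leashes, the first leash gives a valid choice. This choice satisfies condition 3 whenever any motion exists. So we may stop at the first $h\ge h_0$, and a rejection there proves that no motion exists.

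All tested values are polynomial in $s$. Theorem 11 now gives both the running time and the ratio $O(\log s)$.

Finally, suppose that the surface is not orientable. Pass to its orientable double cover, and mark the lifts of holes as holes. Fix one lift of $P$. Every motion lifts to a motion between this lift and one of the two lifts of $Q$. Conversely, every such motion projects to a motion of the same height. We solve both instances and return the better result. If the end leashes are prescribed, the first determines the lift of $Q$, and no motion exists if the lift of the last leash does not end where that lift of $Q$ ends. ∎

## 6 Concluding remarks

The homotopic Fréchet distance between arbitrary walks on an arbitrary surface can be approximated within the logarithmic factor that was previously known for curves on the boundary of a disk. Some assumption like an embedding is necessary. If an arbitrary family of cycles may be flipped, then deciding whether any motion joins two prescribed leashes includes the word problem for finitely presented groups, which is undecidable.

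The logarithm enters only through Lemma 6. The coupling and the leashes at its steps are within a constant factor of optimal. Suppose that on a given surface any two homotopic walks of weight at most $\ell$ can be moved into each other through walks of weight at most $\phi\ell$. Then the accepted value of $h$ determines the distance within a factor $O(\phi)$.

We do not obtain a constant factor in general. The disks of Frankel and Katz [11] show that diameter and boundary length alone do not bound the height of a contraction. A constant factor would therefore need a stronger lower bound than zones provide.

Our running time is a large polynomial, and it depends polynomially on the largest weight. That dependence comes from Lemma 5, since a short leash can wind very often around a very thin tube. We leave open arbitrary real weights and the exact complexity of the problem. For the ordinary Fréchet distance, a factor below three already needs essentially quadratic time under standard hypotheses [3], but we know of no superpolynomial lower bound for the homotopic version on surfaces.
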